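# Roots of sparse polynomials over finite fields: beyond the pigeonhole exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial with $t$ terms over $\mathbb F_q$ that vanishes on no nontrivial multiplicative coset has $O(q^{1-1/(t-1)})$ roots. This exponent dates from 2000. It is attained when $q$ is a $(t-1)$-st power, and its optimality for other fields, notably prime fields, was left open. We settle this question for every fixed $t\ge3$ and every fixed extension degree $\nu$: the exponent is optimal for the fields $\mathbb F_{p^\nu}$ if and only if $t-1$ divides $\nu$. Over prime fields we lower it to $1-2/t$. The main tool is a bound for the number of points of a finite subgroup of a torus on a hypersurface, in any dimension.

## 1. Introduction

A *$t$-nomial* is a polynomial $f=\sum_{i=1}^t a_ix^{e_i}$ with all $a_i\ne0$. For $f$ over $\mathbb F_q$, let $R(f)$ be its number of roots in $\mathbb F_q^*$. Let $C(f)$ be the largest size of a coset of a subgroup of $\mathbb F_q^*$ on which $f$ vanishes. Bounding $R(f)$ independently of the degree is the finite field analogue of Descartes' rule.

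### Previous results

The best general bound has been
$$R(f)\le 2(q-1)^{1-1/(t-1)}\,C(f)^{1/(t-1)}.\tag{1}$$
The exponent is due to Canetti, Friedlander, Konyagin, Larsen, Lieman and Shparlinski [2], and the form (1) to Kelley [7]. Bi, Cheng and Rojas [1] obtained the same exponent for the number of cosets making up the root set. Kelley and Owen [8] sharpened the constant for trinomials. For roots in a subgroup of prime order, Malavolta and Rosen [10] have stronger bounds when $p$ is extremely large in terms of that order, or on average over $p$.

Cheng, Gao, Rojas and Wan [3] showed that for $q=Q^{t-1}$ the polynomial
$$1+x+x^Q+\dots+x^{Q^{t-2}}\tag{2}$$
has $C(f)=1$ and exactly $q^{1-1/(t-1)}$ roots. Both [3] and [7] propose that prime fields admit much better bounds.

### New results

**Theorem 1.** *Let $t\ge2$. Every $t$-nomial over a prime field $\mathbb F_p$ satisfies*
$$R(f)\ll_t p^{1-2/t}\,C(f)^{2/t},$$
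*and its nonzero roots form a union of $O_t(p^{1-2/t})$ cosets of $O_t(1)$ subgroups. More generally, the same holds for the roots in any multiplicative subgroup $G$ of order at most $p$ in a field of characteristic $p$, with $|G|$ in place of $p$ and cosets taken in $G$.*

**Theorem 2.** *Let $t\ge3$ and $q=p^\nu$, where $t-1\nmid\nu$. Every $t$-nomial over $\mathbb F_q$ with $C(f)=1$ satisfies*
$$R(f)\ll_t q^{1-1/(t-1)}\,p^{-1/(2(t-1)^4)}.$$
*Hence, by (2), for fixed $t,\nu$ and $p\to\infty$, the exponent $1-1/(t-1)$ is optimal for such polynomials if and only if $t-1\mid\nu$.*

From now on $\Bbbk$ is algebraically closed of characteristic $p>0$, and $T=(\Bbbk^*)^n$. A point $z$ of a subvariety $V\subset T$ is *free* if there is no $g\in T\setminus\{1\}$ with $zg^i\in V$ for all $i\in\mathbb Z$. Theorem 1 follows from the next result.

**Theorem 3.** *Let $V\subset T$ be defined by an irreducible Laurent polynomial with Newton polytope $\Pi$, and let $H\le T$ have order $M\le p$. The number of free points of $V$ in any coset of $H$ is*
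$$\ll_n(\operatorname{vol}\Pi)^{2/(n+1)}M^{(n-1)/(n+1)}.$$

For $n=2$ this is essentially a theorem of Corvaja and Zannier [4]. The case $t=3$ of Theorem 1 can be deduced from their result, or from the recent Szemerédi–Trotter theorem in characteristic $p$ [9, 11], so I claim no novelty for it. For $t=4$ the exponent is the one suggested by Rudnev's point–plane theorem [13]. I know of no earlier improvement of the exponent in (1) for any $t\ge4$.

The logarithmic or polylogarithmic bounds conjectured in [3, 7] for fixed $t$ remain open, and Theorem 2 says nothing when $p$ is bounded. Section 8 shows that Kelley's conjectured bound $O(t\log p)$ is false with an absolute implied constant.

### Method

Shparlinski and Voloch [14] bound value sets of sparse polynomials in three steps. They lower the degree by a pigeonhole change of monomials. They then use a differential argument, valid for degrees below $p$, to control the components of an auxiliary curve that are not torus cosets. Finally they count points with a bound that comes from high-order vanishing.

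We carry out this scheme in higher dimension. A reduced lattice basis replaces the single pigeonhole step (§3). The components of an auxiliary variety are controlled in §§4–5, and multiplicities along them give the saving.

The auxiliary functions are of Stepanov type, as in [4], and the way they are used is inspired by Lewko [9]. Stabilising a chain of zero sets to obtain multiplicities is a standard device from zero estimates [12].

Implied constants depend only on $n$, or on $t$.

## 2. Mixed degrees

Let $X$ be an irreducible $m$-dimensional subvariety of a torus. Let $Q_1,\dots,Q_m$ be rational polytopes in the real span of the character lattice. Take a smooth projective toric compactification on which the $Q_i$ define nef $\mathbb Q$-divisors. Write $X\cdot Q_1\cdots Q_m$ for their intersection number with the closure of $X$, and extend it linearly to cycles. We use the following standard facts [5, 6].

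* **(D1)** This number is independent of the compactification and nonnegative. It is multilinear for Minkowski sums, invariant under translating $X$ or the $Q_i$, and monotone under inclusion of polytopes.
* **(D2)** If $Q_i=[0,a_i]$ for characters $a_i$, it is the degree of the map $(x^{a_1},\dots,x^{a_m})$ on $X$, or $0$ if that map is not dominant. Consequently $X\cdot Q^m\ge1$ for every full-dimensional lattice polytope $Q$.
* **(D3)** (Projection formula.) Let $\phi$ be a homomorphism of tori and let $\Omega=\overline{\phi(X)}$ have dimension $j$. Let $[X_c]$ be the cycle of a general scheme-theoretic fibre. Then
$$X\cdot\phi^*Q_1\cdots\phi^*Q_j\,R_1\cdots R_{m-j}=(\Omega\cdot Q_1\cdots Q_j)\,([X_c]\cdot R_1\cdots R_{m-j}).$$
A product with more than $j$ pulled-back factors is zero.

**Lemma 4 (Bézout).** *Let $I$ be a set of Laurent polynomials supported in $Q$. Let $W$ range over the $w$-dimensional irreducible components of their common zero set in $X$. Put $\mu(W)=\operatorname{length}\mathcal O_{X,W}/(I)$ if $W$ meets the smooth locus of $X$, and $\mu(W)=1$ otherwise. Then*
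$$\sum_W\mu(W)\,W\cdot R_1\cdots R_w\le X\cdot Q^{m-w}R_1\cdots R_w.$$

*Proof.* By monotonicity we may assume that $Q$ is a lattice polytope. Start with the cycle $X$ and repeat the following $m-w$ times. Discard the components lying in the zero set, intersect the rest with the divisor of a general element of the span of $I$, and discard boundary components. By nefness, the product of the final cycle with $R_1\cdots R_w$ is at most the right side.

No component containing a given $W$ is ever discarded, so $W$ has positive coefficient at the end. If $\mathcal O_{X,W}$ is regular, the chosen elements form a regular sequence in it. The coefficient is then their colength [5, §7.1], which is at least $\mu(W)$. ∎

**Lemma 5.** *Let $F$ have Newton polytope $\Pi$, and let $\dim X=m\ge1$. For general $g\in T$,*
$$\operatorname{div}(F|_{gX})\cdot R_1\cdots R_{m-1}=X\cdot\Pi\,R_1\cdots R_{m-1}.$$

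*Proof.* At each point of the compactification, the monomial section of some vertex of $\Pi$ is nonzero. So the value of the section $F(gx)$ at that point is a nonzero Laurent polynomial in $g$. For general $g$, this section therefore vanishes identically neither on $X$ nor on any component of $\overline X\setminus X$. Its divisor on $\overline X$ thus has no boundary component. ∎

## 3. Degree reduction

Fix an irreducible Laurent polynomial $F$ with zero set $V\subset T$ and Newton polytope $\Pi\ni0$. Fix a finite subgroup $H\le T$ of order $M$, necessarily prime to $p$. Let $Z\subset V\cap H$ be a nonempty set of free points. Cosets of $H$ reduce to this case by translating $V$. We do not yet assume $M\le p$.

A subvariety of $V$ containing a free point has trivial stabiliser in $T$. In particular $\Pi$ is $n$-dimensional. Put
$$K=\Pi-\Pi,\qquad v=\operatorname{vol}K,\qquad \deg Y=Y\cdot K^{\dim Y}.$$
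The set $-\Pi$ lies in a translate of $n\Pi$, so $K$ lies in a translate of $(n+1)\Pi$ and $v\asymp\operatorname{vol}\Pi$. Lemma 4 gives $\deg V\le n!\,v$.

Let $\|\cdot\|$ be the norm with unit ball $K$, and let $\mathcal P_d$ be the space of Laurent polynomials supported in $dK$.

**Lemma 6.** *For integers $d\ge n$ we have $\dim\mathcal P_d|_V\asymp vd^{n-1}$.*

*Proof.* The multiples of $F$ supported in $d\Pi$ are the products $FG$ with $G$ supported in $(d-1)\Pi$. By Stanley's theorem [15],
$$|d\Pi\cap\mathbb Z^n|=\sum_{i=0}^nh_i\binom{d+n-i}{n},\qquad h_i\ge0,\quad \sum h_i=n!\operatorname{vol}\Pi.$$
So the polynomials supported in $d\Pi$ restrict to a space on $V$ of dimension $\sum h_i\binom{d+n-i-1}{n-1}\asymp vd^{n-1}$.

Now $d\Pi\subset dK$. Also $n\Pi+\mathbb Z^n=\mathbb R^n$, so $dK$ lies in an integer translate of $((n+1)d+n)\Pi$. ∎

The characters trivial on $H$ form a lattice $\Lambda\subset\mathbb Z^n$ of index $M$. By Minkowski's second theorem, in its form for bases, $\Lambda$ has a basis $b_1,\dots,b_n$ whose norms $\lambda_i=\|b_i\|$ satisfy
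$$\lambda_1\le\dots\le\lambda_n,\qquad P:=\lambda_1\cdots\lambda_n\asymp M/v.$$
Any $n$ vectors of $K$ have determinant $O(v)$, while $|\det(b_i/\lambda_i)|\asymp v$. Cramer's rule therefore gives, for real $\alpha_i$,
$$\Big\|\sum\alpha_ib_i\Big\|\asymp\max_i|\alpha_i|\lambda_i.\tag{3}$$
The map
$$\pi:T\to T'=(\Bbbk^*)^n,\qquad \pi(x)=(x^{b_1},\dots,x^{b_n}),$$
is a finite étale homomorphism with kernel $H$.

The curve $x^{b_1}=\dots=x^{b_{n-1}}=1$ contains $Z$ and has degree $\ll v\lambda_1\cdots\lambda_{n-1}$. Its components are torus cosets, so those meeting $Z$ do not lie in $V$. Intersecting with $V$ gives the pigeonhole bound
$$|Z|\ll M/\lambda_n.\tag{4}$$

To go further, let $Z(d)$ be the common zero set in $V$ of all elements of $\mathcal P_d$ that vanish on $Z$. For $z\in Z$ define
$$\rho(z)=\min\{d\in\mathbb Z_{\ge1}: z\text{ is an isolated point of }Z(d)\}.$$
The polynomials $x^{b_i}-1$ show that $\rho(z)\le\lceil\lambda_n\rceil$. By Lemma 4, for every irreducible $Y\subset V$ and every $d>0$,
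$$\#\{z\in Z\cap Y:\rho(z)\le d\}\le d^{\dim Y}\deg Y.\tag{5}$$
We shall show that few points have large $\rho(z)$.

## 4. The auxiliary varieties

Let $n\ge2$, and let $\delta$ be an integer with
$$n\le\delta\le\varepsilon_0\lambda_1.\tag{6}$$
Put $L=\lceil C_0P/\delta^{n-1}\rceil$ and $B=L/\delta$. The constants $C_0\ge1$ and $\varepsilon_0<1$ depend only on $n$ and are chosen below, in that order. Then $L\ge\lambda_n\ge\delta$ and $B\asymp P/\delta^n$.

Use coordinates $(u,x)$ on $T'\times T$, and set
$$\mathcal A=T'\times V,\qquad \gamma(u,x)=u\,\pi(x)^{-1}.$$
The map $(u,x)\mapsto(\gamma,x)$ is an automorphism of $\mathcal A$. The fibre $\Gamma=\{\gamma=1\}$ is the graph of $\pi|_V$.

We regard $K$ as a polytope in the $x$-exponents. In the $u$-exponents take
$$U=[-1,1]^n,\qquad \mathcal B=\prod_i[-L/\lambda_i,\,L/\lambda_i].$$
Put $\mathcal L=\mathcal B+\delta K$, so that $\mathcal L\subset BU+\delta K$.

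For $1\le s\le s_0:=2n^2$, define:

* $I_s$, the space of Laurent polynomials supported in $\mathcal B+s\delta K$ that vanish on $\Gamma$;
* $\Sigma_s$, their common zero set in $\mathcal A$;
* $\Phi_s=\{x\in V:(1,x)\in\Sigma_s\}$.

Both $\Sigma_s$ and $\Phi_s$ decrease with $s$.

By Lemma 6, the polynomials supported in $\mathcal L$ give a space of functions on $\mathcal A$ of dimension
$$\gg (L^n/P)\,v\delta^{n-1}\ge C_0vL^{n-1}.$$
Their restrictions to $\Gamma$ lie in $\mathcal P_{(n+1)L}|_V$, which has dimension $\ll vL^{n-1}$. These two implied constants do not depend on $C_0$. Fix $C_0$ so large that restriction has a nonzero kernel. Then $\Sigma_1\ne\mathcal A$.

Call $(s,W,Y)$ an *admissible triple* if $1\le s<s_0$ and:

* $Y$ is a positive-dimensional irreducible component of $\Phi_s$, containing a point of $Z$ at which $V$ is smooth;
* $W\supset\{1\}\times Y$ is an irreducible component of both $\Sigma_s$ and $\Sigma_{s+1}$.

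**Lemma 7.** *If $V$ is smooth at $z\in Z$ and $\rho(z)>s_0\delta$, then $z\in Y$ for some admissible triple.*

*Proof.* For $S\in I_s$, the polynomial $S(1,x)\in\mathcal P_{s\delta}$ vanishes on $Z$, because $\{1\}\times Z\subset\Gamma$. Hence $Z(s\delta)\subset\Phi_s$, and $1\le\dim_z\Phi_s\le n-1$. This local dimension is therefore constant on some run of $2n$ consecutive values of $s$.

For the last value in the run, take a component $Y\ni z$ of $\Phi_s$ of that dimension. It is a component of $\Phi_s$ throughout the run.

The largest dimension of a component of $\Sigma_s$ containing $\{1\}\times Y$ is nonincreasing in $s$ and lies in $[1,2n-2]$. So it agrees at two consecutive values $s,s+1$ of the run. Let $W$ be such a component of $\Sigma_{s+1}$ of largest dimension. ∎

For an admissible triple write
$$k=\dim Y,\quad w=\dim W,\quad \Omega=\overline{\gamma(W)},\quad j=\dim\Omega,\quad \ell=w-j.$$
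Since $\Omega\supset\pi(Y)^{-1}$, we have $j\ge k\ge1$. The variety $W$ meets the smooth locus of $\mathcal A$. Put $\mu(W)=\operatorname{length}\mathcal O_{\mathcal A,W}/(I_s)$.

**Lemma 8.** *Fix $s,w,k$. Summing over the $W$, respectively the pairs $(W,Y)$, that occur in admissible triples with these values, we have*
$$\sum_W\mu(W)\,W\cdot\mathcal L^w\ll vL^{n-1},\tag{7}$$
$$\sum_{(W,Y)}\mu(W)\,\delta^k\deg Y\ll B^{\,n-(w-k)}\,v\delta^{n-1}.\tag{8}$$
*If $\psi:W\to(\Bbbk^*)^w$ is a dominant map given by $j$ of the coordinates $\gamma_i$ and $\ell$ monomials $x^m$ with $m\in K$, then*
$$\mu(W)\deg\psi\ll vB^n\delta^{n-1-\ell}.\tag{9}$$

*Proof.* On $\mathcal A=T'\times V$, a product of $u$-polytopes and $x$-polytopes vanishes unless exactly $n$ factors are $u$-polytopes. Lemma 4 thus bounds the left side of (7) by a constant times
$$\mathcal A\cdot\mathcal L^{2n-1}\ll(L^n/P)\,v\delta^{n-1}\ll vL^{n-1}.$$

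Each $\{1\}\times Y$ is a component of $W\cap\{u=1\}$. Lemma 4 on $W$, applied to the polynomials $u_i-1$, gives $\sum_Y\deg Y\le W\cdot U^{w-k}K^k$. Lemma 4 on $\mathcal A$ then bounds the left side of (8) by a constant times
$$\mathcal A\cdot(BU+\delta K)^{2n-1-w}\,U^{w-k}(\delta K)^k\ll B^{\,n-(w-k)}v\delta^{n-1}.$$

The exponent of $\gamma_i=u_ix^{-b_i}$ lies in $(\lambda_i/\delta)\mathcal L$, and $K\subset\delta^{-1}\mathcal L$. Since every $\lambda_i\ge\delta$, (D1) and (D2) give
$$\deg\psi\le(P/\delta^n)\,\delta^{-\ell}\,W\cdot\mathcal L^w.$$
Now (9) follows from (7). ∎

A map $\psi$ as in (9) always exists. Choose a transcendence basis of $\Bbbk(\Omega)$ among the $\gamma_i$, and extend it using the fact that $K\cap\mathbb Z^n$ spans $\mathbb Q^n$.

**Lemma 9.** *If $\varepsilon_0$ is small enough, every admissible triple has $\ell\le n-2$.*

*Proof.* Otherwise $\ell=n-1$, so $W=\mathcal A\cap\gamma^{-1}(\Omega)\cong\Omega\times V$. Since $W\ne\mathcal A$, we have $1\le j\le n-1$.

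Put $X=\pi^{-1}(\Omega^{-1})$, which is reduced of pure dimension $j$. Some $j$ coordinates of $T'$ are algebraically independent on $\Omega$. The corresponding monomials $x^{b_i}$ define a map of total degree at least $M$ on $X$. By (D1) and (D2),
$$\deg X\ge M\lambda_1^{n-j}/P\gg v\lambda_1^{n-j}.$$

The scheme-theoretic fibre of $W$ over $u=\pi(g)$ is $V\cap gX$. For general $g$, Lemma 5 shows that its degree is $X\cdot\Pi K^{j-1}\gg\deg X$. By (D3) and Lemma 4,
$$v\lambda_1^{n-j}\ll W\cdot U^nK^{j-1}\ll\mathcal A\cdot\mathcal L^{n-j}U^nK^{j-1}\ll v\delta^{n-j}.$$
This contradicts (6) when $\varepsilon_0$ is small. ∎

## 5. The estimate at one scale

**Proposition 10.** *If $n\ge2$, $M\le p$ and $0<\Delta\le8\lambda_1$, then*
$$\#\{z\in Z:\Delta<\rho(z)\le2\Delta\}\ll M/\Delta^2.$$

*Proof.* **Step 1: reductions.** Take $\delta=\lfloor\Delta\min(\varepsilon_0/8,1/s_0)\rfloor$. If $\delta<n$, then $\Delta\ll1$ and the bound $|Z|\le M$ suffices. So assume (6). Then $\delta\asymp\Delta$, and $\delta<\lambda_1\le M\le p$ because $M\mathbb Z^n\subset\Lambda$.

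Let $\varepsilon=\varepsilon(n)\in(0,1)$ be a small constant, fixed in Step 3. If $L>\varepsilon\delta^2$, then $P\gg\delta^{n+1}$, and (5) with $Y=V$ gives the bound $O(v\delta^{n-1})=O(M/\delta^2)$. So assume
$$L\le\varepsilon\delta^2.\tag{10}$$

Some $x_i\,\partial F/\partial x_i$ does not vanish identically on $V$. Its zero set in $V$ contains the singular locus, and is empty or of pure dimension $n-2$ and degree $O(v)$. By (5), singular points contribute
$$\ll v\Delta^{n-2}\ll vP/\Delta^2\ll M/\Delta^2.$$

By Lemma 7 and (5), it remains to prove
$$\sum_{(s,W,Y)\text{ admissible}}\delta^k\deg Y\ll M/\delta^2.\tag{11}$$

**Step 2: multiplicity.** Let $\theta_i$ be the derivation on $T'\times T$ that multiplies $u^\alpha x^m$ by the $i$-th coordinate of $m+\sum_l\alpha_lb_l$. It kills every $\gamma_l$. The derivations
$$D_{ii'}=(\theta_iF)\,\theta_{i'}-(\theta_{i'}F)\,\theta_i$$
also kill $F$, so they act on $\mathcal A$. At each smooth point of $\mathcal A$ they span the $(n-1)$-dimensional space $\ker d\gamma$.

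Each $D_{ii'}$ preserves the ideal of $\Gamma$ and enlarges supports by at most $K$. Hence any product of at most $\delta$ of them maps $I_s$ into $I_{s+1}$.

For an admissible triple, let $r$ be the dimension of the image of $\ker d\gamma$ in the normal space of $W$ in $\mathcal A$, at a general point of $W$. We claim that
$$\mu(W)\ge\binom{\delta+r}{r}\gg\delta^r.\tag{12}$$

Let $\mathfrak m$ be the maximal ideal of $\mathcal O=\mathcal O_{\mathcal A,W}$. Choose $\partial_1,\dots,\partial_r$ among the $D_{ii'}$, and $y_1,\dots,y_r\in\mathfrak m$, so that $(\partial_ay_b)$ is the identity matrix modulo $\mathfrak m$. Let $J_e$ be the ideal of elements sent into $\mathfrak m$ by every word of length less than $e$ in the $\partial_a$. Thus $J_0=\mathcal O$ and $J_1=\mathfrak m$. Leibniz's rule gives $\mathfrak mJ_e\subset J_{e+1}$. Since $I_{s+1}$ vanishes on $W$, we have $I_s\subset J_{\delta+1}$.

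For $|\alpha|=|\beta|=e$, the monomial $y^\alpha$ lies in $J_e$. Modulo $\mathfrak m$, the derivative $\partial^\beta y^\alpha$ equals $\alpha!$ if $\alpha=\beta$, and $0$ otherwise. For $e\le\delta<p$, these monomials are therefore linearly independent in $J_e/J_{e+1}$ over $\mathcal O/\mathfrak m$. Summing over $e\le\delta$ proves (12).

**Step 3: separability.** We show that
$$r=n-1-\ell\ge1.\tag{13}$$
The generic rank of $d\gamma$ on $W$ is $w-(n-1-r)$, and it is at most $j$. So $\kappa:=n-1-r-\ell\ge0$.

Take $\psi$ as in Lemma 8, and let $\mathbb E\subset\Bbbk(W)$ be the field generated over $\Bbbk$ by its coordinates. Their differentials span a space of dimension at most $w-(n-1-r)+\ell=w-\kappa$. So the relative differentials of $\Bbbk(W)/\mathbb E$ have dimension at least $\kappa$, and
$$\deg\psi\ge[\Bbbk(W):\mathbb E\,\Bbbk(W)^p]\ge p^\kappa.$$
Using (9), (12), the relation $vL\delta^{n-1}\asymp M$, and (10), we get
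$$p^\kappa\ll vB^n\delta^\kappa\asymp M(L/\delta^2)^{n-1}\delta^{\kappa-1}\le\varepsilon M\delta^{\kappa-1},$$
with constants independent of $\varepsilon$. Since $M,\delta\le p$, this is impossible for $\kappa\ge1$ once $\varepsilon$ is small. Thus $\kappa=0$, and Lemma 9 gives (13).

**Step 4: counting.** There are $O(1)$ possibilities for $(s,w,k,j)$. Fix one, which also fixes $\ell$ and $r$. We show that its contribution to (11) is
$$\ll v\delta^{n-1}(L/\delta^2)^r.\tag{14}$$
This suffices: by (10) and $r\ge1$, the right side is at most $vL\delta^{n-3}\asymp M/\delta^2$.

*Case $j>k$.* Here $w-k\ge\ell+1=n-r$. By (8) and (12), the contribution is $\ll\delta^{-r}B^rv\delta^{n-1}$, which is (14).

*Case $j=k$.* Fix $W$, and let $\mathcal Y$ be the set of $k$-dimensional $Y$ for which $(s,W,Y)$ is admissible. Every $Y\in\mathcal Y$ satisfies $\pi(Y)^{-1}=\Omega$. It has trivial stabiliser, so the étale quotient map $\pi$ is birational from $Y$ onto its image. By (D3) and (3),
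$$L^k\deg Y\asymp\Omega\cdot\mathcal B^k.\tag{15}$$

For general $c\in\Omega$, identify the fibre $W\cap\gamma^{-1}(c)$ with its projection $X_c\subset V$, of pure dimension $\ell$. Each $Y\in\mathcal Y$ contains a point $y$ with $\pi(y)=c^{-1}$, and this point lies in $X_c$. As $c$ is general, $y$ lies on no other component of $\Phi_s$.

A component of $X_c\cap\Phi_s$ through $y$ therefore lies in $Y$ and in no other member of $\mathcal Y$. Hence $|\mathcal Y|$ is at most the number of components of $X_c\cap\Phi_s$. The set $\Phi_s$ is cut out in $V$ by elements of $\mathcal P_{s\delta}$, so Lemma 4 and (D2) give
$$|\mathcal Y|\ll\delta^\ell\deg X_c.\tag{16}$$

Put $\mathcal C=\gamma^*\mathcal B$. By (3),
$$\mathcal C\subset O(L/\delta)\,\mathcal L,\qquad LK\subset O(1)\,(\mathcal B+\mathcal C).$$
By (D3), any product on $W$ with more than $k$ factors $\mathcal C$ vanishes. Combining these facts with (15), (16) and (D3),
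$$\begin{aligned}
\sum_{Y\in\mathcal Y}\delta^k\deg Y
&\ll\delta^{k+\ell}L^{-k}\;W\cdot\mathcal C^kK^\ell\\
&\ll(\delta/L)^{k+\ell}\;W\cdot\mathcal C^k\mathcal B^\ell\\
&\ll(\delta/L)^\ell\;W\cdot\mathcal L^w.
\end{aligned}$$
Now sum over $W$, using (7) and (12). The result is $\ll(\delta/L)^\ell\delta^{-r}vL^{n-1}$, which equals (14) because $\ell=n-1-r$. ∎

## 6. Proofs of Theorems 3 and 1

**Proposition 11.** *If $M\le p$, then for all $n\ge1$ and $\Delta>0$,*
$$\#\{z\in Z:\rho(z)>\Delta\}\ll M/\Delta^2.$$

*Proof.* We use induction on $n$. For $n=1$ the set $V$ is finite and $\rho=1$, so the claim is clear. Let $n\ge2$.

Write $b_1=gb$, with $g\ge1$ and $b$ primitive in $\mathbb Z^n$. Since $b_1$ is primitive in $\Lambda$, the character $x^b$ has order exactly $g$ on $H$. In particular $p\nmid g$. Thus $H$ is covered by the $g$ cosets $T_\zeta=\{x^b=\zeta\}$, $\zeta^g=1$, of the $(n-1)$-dimensional torus $T_1$, and $|H\cap T_1|=M/g$.

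Fix $\zeta$ with $Z_\zeta=Z\cap T_\zeta$ nonempty. Identify $T_\zeta$ with $T_1$ by translating by an element of $H$. By freeness, $F|_{T_\zeta}\ne0$. Let $F_i$ be its distinct irreducible factors that vanish somewhere on $Z_\zeta$, let $V_i$ be their zero sets, and put $Z_i=Z_\zeta\cap V_i$. The points of $Z_i$ are free on $V_i$. Let $K_i$ and $\rho_i$ be the objects attached to $(F_i,Z_i)$ in §3.

Let $\overline K$ be the image of $K$ in $\mathbb R^n/\mathbb Rb$, and let $\sigma_i$ be least with $K_i\subset\sigma_i\overline K$. Newton polytopes add under multiplication, so $\sum K_i\subset\overline K$. Choose linear coordinates in which $\overline K$ is comparable to the unit cube. Coordinate widths are additive under Minkowski sums, so
$$\sum_i\sigma_i\ll1.\tag{17}$$

We claim that, for a constant $C_1=C_1(n)$ and all $z\in Z_\zeta$,
$$\rho(z)\le2\lambda_1+C_1+\sum_{i:\,z\in Z_i}\sigma_i\rho_i(z).\tag{18}$$
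Let $d$ be the integer part of the right side, and suppose that $Z(d)$ contains an irreducible curve $Y\ni z$. Since $x^{b_1}-1$ vanishes on $Y$, we have $Y\subset T_\zeta$.

If $Y\subset V_i$, then $z\in Z_i$, and some $G_i$ supported in $\rho_i(z)K_i$ vanishes on $Z_i$ but not on $Y$. If $Y\not\subset V_i$, take $G_i=F_i$, normalised to have support in $K_i$. The product $\prod G_i$ vanishes on $Z_\zeta$ but not on $Y$.

Any lattice point of $d'\overline K$ lifts to a lattice point of norm at most $d'+\|b\|\le d'+\lambda_1$. Lift $\prod G_i$ to $T$ in this way, and multiply by $(x^{b_1}-1)/(x^b-\zeta)$. This factor is a nonzero constant on $T_\zeta$ and vanishes on the other cosets. The result vanishes on $Z$ but not on $Y$. By (17), it lies in $\mathcal P_d$ if $C_1$ is large enough. This contradiction proves (18).

By the induction hypothesis, every subset $S\subset Z_i$ satisfies
$$\sum_{z\in S}\rho_i(z)\ll\int_0^\infty\min\Big(|S|,\frac{M}{gy^2}\Big)\,dy\ll(|S|M/g)^{1/2}.$$
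Let $\Delta\ge\Delta_0:=4\lambda_1+2C_1$ and $S=\{z\in Z_\zeta:\rho(z)>\Delta\}$. Summing (18) over $S$ and using (17) gives $\Delta|S|\ll(|S|M/g)^{1/2}$. Hence $|S|\ll M/(g\Delta^2)$. Summing over $\zeta$ proves the proposition for $\Delta\ge\Delta_0$.

For smaller $\Delta$, we must add the ranges $\Delta'<\rho(z)\le2\Delta'$ with $\Delta'=2^i\Delta<\Delta_0$, $i\ge0$. In each range either $\Delta'\le8\lambda_1$ and Proposition 10 applies, or $\Delta'<4C_1$ and $|Z|\le M$ suffices. The bounds $O(M/\Delta'^2)$ sum to $O(M/\Delta^2)$. ∎

**Proof of Theorem 3.** By (5) and Proposition 11, $|Z|\ll v\Delta^{n-1}+M/\Delta^2$ for every $\Delta>0$. Take $\Delta=(M/v)^{1/(n+1)}$. ∎

Call a solution $z\in T$ of
$$1+a_1z_1+\dots+a_nz_n=0\qquad(a_i\neq0)\tag{19}$$
*nondegenerate* if no nonempty proper subsum vanishes. Such a solution is free. Indeed, suppose all $zg^i$ are solutions, and group the terms according to the values of $1,g_1,\dots,g_n$. By Vandermonde's determinant each group sums to zero, which forces $g=1$.

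Theorem 3 therefore shows that (19) has $O(M^{1-2/(n+1)})$ nondegenerate solutions in any coset of a group of order $M\le p$.

**Proof of Theorem 1.** For each root $x\in G$, partition $\{1,\dots,t\}$ into blocks $A_1,\dots,A_m$ indexing minimal vanishing subsums of $\sum a_ix^{e_i}$. Each block has at least two elements. There are $O_t(1)$ partitions, so fix one.

Put $G_0=G$. Let $G_l$ be the subgroup of those $g\in G_{l-1}$ for which $g^{e_i}$ is the same for all $i\in A_l$. The ratios of these monomials embed $G_{l-1}/G_l$ in a torus of dimension $|A_l|-1$. By the bound for (19), each coset of $G_{l-1}$ contains
$$\ll[G_{l-1}:G_l]^{1-2/|A_l|}\le[G_{l-1}:G_l]^{1-2/t}$$
cosets of $G_l$ on which $A_l$ indexes a minimal vanishing subsum.

Multiplying over $l$, the roots admitting this partition form $O([G:G_m]^{1-2/t})$ cosets of $G_m$. If there is such a root, then $|G_m|\le C(f)$. So their number is $\ll|G|^{1-2/t}C(f)^{2/t}$. ∎

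## 7. Proof of Theorem 2

We now allow any $M$. The pigeonhole bound can then be nearly attained only if $M^{1/n}$ is close to a power of $p$.

**Proposition 12.** *Let $n\ge2$ and let $V$ be the hyperplane (19). Write $N=M^{1/n}$, choose the integer $a\ge0$ with $p^a\le N<p^{a+1}$, and put $\tau=\min(N/p^a,\ p^{a+1}/N)$. Then*
$$|Z|\ll N^{n-1}\tau^{-1/(2n^3)}.$$

*Proof.* Put $E=\tau^{1/(2n^3)}$. Here $v\asymp1$, $P\asymp N^n$ and $\lambda_n\gg N$. By (4), we may assume that $E$ exceeds a large constant and that $\lambda_n\le NE$.

Then $\lambda_1\gg N/E^{n-1}$, and $N\ge\tau=E^{2n^3}$. So $\delta=\lfloor N/E^n\rfloor$ satisfies (6), and §4 applies with $B\asymp E^{n^2}$. We claim that every admissible triple satisfies
$$\mu(W)\ge\delta/p^a.\tag{20}$$

Use $\gamma_1,\dots,\gamma_n,x_1,\dots,x_{n-1}$ as coordinates on $\mathcal A$. Let $\partial^{(\beta)}$ be the Hasse derivatives in $x_1,\dots,x_{n-1}$, with $\gamma$ fixed. They are the coefficients of $\xi^\beta$ under the substitution $x_i\mapsto x_i+\xi_i$, where $\xi_n$ is determined by $\sum a_i\xi_i=0$.

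This substitution multiplies each monomial $u^\alpha x^m$ by a product of integer powers of the $1+\xi_i/x_i$. So $\partial^{(\beta)}$ enlarges supports by at most $|\beta|K$. It also preserves the ideal of $\Gamma$. Thus it maps $I_s$ into $I_{s+1}$ whenever $|\beta|\le\delta$.

Suppose that all $\partial^{(\beta)}$ with $|\beta|\le p^a$ preserve the ideal of $W$. Put $Q=p^{a+1}$. Every $\partial^{(\beta)}$ with all $\beta_i<Q$ is, up to a nonzero scalar, a composition of one-variable Hasse derivatives of orders $1,p,\dots,p^a$. So these also preserve the ideal. This means that for every point $(c,x)$ of $W$, in the present coordinates, $W$ contains the subscheme
$$\{(c,x+\xi):\ \xi_1^Q=\dots=\xi_{n-1}^Q=0\}.$$

Choose $\psi$ in Lemma 8 with its $\ell$ monomials among $x_1,\dots,x_{n-1}$. A general fibre of $\psi$ then has length at least $Q^{n-1-\ell}$. By (9),
$$Q^{n-1-\ell}\le\deg\psi\ll E^{n^3}N^{n-1-\ell}.$$
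Lemma 9 gives $n-1-\ell\ge1$. Hence $\tau\le Q/N\ll E^{n^3}=\tau^{1/2}$, which is false for large $E$.

For $y\in\mathcal O_{\mathcal A,W}$, let $\operatorname{ord}y$ be the order of its Taylor series in $\Bbbk(W)[[\xi_1,\dots,\xi_{n-1}]]$. We have just shown that some $y$ has order $e$ with $1\le e\le p^a$. Its powers have orders $0,e,2e,\dots$, so the ideals $\{\operatorname{ord}\ge ie\}$ strictly decrease with $i$. Every element of $I_s$ has order greater than $\delta$, because $I_{s+1}$ vanishes on $W$. So $\mu(W)\ge\lfloor\delta/e\rfloor+1$, proving (20).

By (8) and (20),
$$\sum_{(s,W,Y)\text{ admissible}}\delta^k\deg Y\ll p^aB^n\delta^{n-2}\ll E^{n^3}N^{n-1}/\tau.$$
The variety $V$ is smooth, and $\rho(z)\le\lceil\lambda_n\rceil\ll E^{n+1}\delta$ for all $z\in Z$. Apply (5) on $V$ to the points with $\rho(z)\le s_0\delta$. For the other points, apply (5) on the varieties $Y$ from Lemma 7, which have $k\le n-1$. This gives
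$$|Z|\ll\delta^{n-1}+E^{n^2-1}E^{n^3}N^{n-1}/\tau\ll N^{n-1}/E.\qquad∎$$

**Proof of Theorem 2.** Put $n=t-1$. Since $C(f)=1$, the map $x\mapsto(x^{e_i-e_t})_{i<t}$ is injective on $\mathbb F_q^*$. Its image $H$ has order $q-1$.

As $n\nmid\nu$, the number $\nu/n$ is at distance at least $1/n$ from every integer. So $\tau\gg p^{1/n}$ in Proposition 12. The roots with no vanishing proper subsum therefore number $O(q^{1-1/n}p^{-1/(2n^4)})$.

Other roots exist only if $t\ge4$. For them, repeat the proof of Theorem 1 with (4) in place of Theorem 3. For a block $A$ and a group of any order $M'$, the bound (4) gives $O(M'^{\,1-1/(|A|-1)})$ nondegenerate solutions. All blocks now have size at most $n$, and $G_m$ is trivial. These roots thus number $O(q^{1-1/(n-1)})$, which is within the required bound. ∎

## 8. Kelley's conjecture is not uniform in $t$

Kelley [7] conjectured that $R(f)=O(t\log p)$ for $t$-nomials over $\mathbb F_p$ with $C(f)=1$. The implied constant cannot be absolute.

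**Proposition 13.** *There is an absolute $c>0$ such that, for infinitely many primes $p$, some $f\in\mathbb F_p[x]$ of degree less than $p-1$ has $O((\log p)^2)$ terms, $C(f)=1$ and $R(f)\ge p^c$.*

*Proof.* Let $m$ be the product of all primes $l$ up to a large bound. By Linnik's theorem there is a prime $p\equiv1\pmod{m^2}$ with $p\le m^{O(1)}$.

For each prime $l\mid m$, put $g_l=(x^m-1)/(x^{m/l}-1)$, which has $l$ terms. The common zeros of the $g_l$ form the set $S$ of elements of order $m$. Since $m$ is squarefree, $S$ contains no coset of a subgroup of prime order.

Take $f=\sum_{l\mid m}(\alpha_l+\beta_lx)g_l$, with independent uniform coefficients in $\mathbb F_p$. Its values at points outside $S$ are uniform and pairwise independent.

Fix a subgroup of prime order. At most $m$ of its cosets meet $S$, and $f$ vanishes on each of these with probability at most $1/p$. On each other coset it vanishes with probability at most $1/p^2$. There are at most $\log_2p$ such subgroups, so
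$$\Pr\big(C(f)>1\big)\le(m+1)(\log_2p)/p<1.$$
Hence some choice of $f$ has $C(f)=1$. It has degree at most $m$, at most $2\sum_{l\mid m}l\ll(\log m)^2$ terms, and at least $\varphi(m)\ge p^c$ roots. ∎
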